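# Neumaier graphs with large nexus are strongly regular

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *Neumaier graph* is a non-complete edge-regular graph with a regular clique. In 1981 A. Neumaier asked whether such a graph must be strongly regular, and many counterexamples are now known. We prove that the answer is positive whenever the nexus $m$ is close to the clique size $s$. More precisely, there is an absolute constant $C$ such that every Neumaier graph with $s\ge (s-m)^C$ is complete multipartite, or is the complement of a Latin square graph or of a Steiner graph. Nothing is assumed about the eigenvalues, the automorphisms or the number of vertices. For fixed $s-m\ge2$ and large $s$, we then find all parameter tuples of Neumaier graphs: infinitely many are feasible, but at most two are realised. The classification fails for every $C<3$.

**Keywords:** edge-regular graph; co-edge-regular graph; strongly regular graph; regular clique; Neumaier graph; partial geometry.

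## 1. Introduction

Let $S$ be a clique of size $s$ in a regular graph. If all vertices outside $S$ have the same number $m>0$ of neighbours in $S$, then $S$ is called *regular*, and $m$ is its *nexus*. A non-complete edge-regular graph with a regular clique is a *Neumaier graph*. Many strongly regular graphs are of this kind, and A. Neumaier [N81] asked whether there are any others. These others are now called *strictly Neumaier graphs*.

G. Greaves and J. Koolen [GK18] gave the first infinite family of strictly Neumaier graphs, all with nexus $1$. R. Evans, S. Goryainov and D. Panasenko [EGP19] then found the smallest example, together with two sequences of examples having $s=2m=2^{i+1}$. Many further constructions have followed (see [ACDKZ23, ACDKV26, GT25, GT26]).

Less is known about when a regular clique does force strong regularity. Neumaier [N81] showed that it does for graphs that are vertex- and edge-transitive. A. Abiad, B. De Bruyn, J. D'haeseleer and Koolen [ADDK22] showed that no Neumaier graph has exactly four eigenvalues, and determined those with smallest eigenvalue $-2$. The conditions on parameters given in [GK18, EGP19, ACDKZ23] concern cliques of size at most $3$, or tuples at or next to equality in a counting inequality.

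Another theorem of Neumaier suggests where a general result might be found. For each $t\ge2$, all but finitely many primitive strongly regular graphs with smallest eigenvalue $-t$ are Latin square graphs or Steiner graphs [N79]. Versions for co-edge-regular graphs are studied in [GeK25, O26], assuming four distinct eigenvalues and a bounded smallest eigenvalue. Now the complement of a strongly regular Neumaier graph has smallest eigenvalue $-(s-m)$. This leads to two questions.

(A) Is a Neumaier graph strongly regular when $s-m$ is small compared with $s$?

(B) Which parameter tuples occur in this range?

We answer Question A positively under the hypothesis $s\ge(s-m)^C$, where $C$ is an absolute constant (Theorem 1). We answer Question B for each fixed $s-m$ and all large $s$ (Theorem 2).

The main difficulty is that $m$ and $s$ give no evident bound on the number of vertices, or on the smallest eigenvalue of the complement. We first cover almost all edges of the complement by large cliques, which we call lines. Next we show that a typical line is almost regular, and use this to bound the number of vertices. Finally we show that the lines form a partial geometry.

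Three classical ideas are used along the way: the claw argument of R. C. Bose [B63] in Lemma 6, the count behind the clique adjacency polynomial [N81, S15] in Lemma 11, and the absolute bound for two-distance sets [DGS77] in the last step.

## 2. Preliminary

All graphs are finite and simple. We write $x\sim y$ for adjacency, and $\Gamma(x)$ for the neighbourhood of $x$ in $\Gamma$. A $k$-regular graph on $v$ vertices, with $k>0$, is *edge-regular* with parameters $(v,k,\lambda)$ if adjacent vertices always have $\lambda$ common neighbours. A non-complete regular graph is *co-edge-regular* if distinct non-adjacent vertices always have the same number $\mu$ of common neighbours. A graph with both properties is *strongly regular*.

Following [EGP19], $NG(v,k,\lambda;m,s)$ is the set of Neumaier graphs with parameters $(v,k,\lambda)$ and a regular clique of size $s\ge2$ and nexus $m$. We always put
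$$t=s-m.$$
As the graph is not complete, $t\ge1$. In the complement, the regular clique becomes a *$t$-regular coclique*: each vertex outside it has exactly $t$ neighbours in it. Conversely, the complement of a strongly regular graph with a $t$-regular coclique of size $s>t$ is a Neumaier graph. Here are three such graphs.

**Example 1.** A *net* of order $s$ and degree $t$ has $s^2$ points and $t$ parallel classes of $s$ lines, where lines from different classes meet exactly once. Its collinearity graph is a *Latin square graph*. A set of points meeting each line once is a $t$-regular coclique of size $s$.

**Example 2.** The blocks of a Steiner system $S(2,t,ts)$, adjacent when they meet, form a *Steiner graph*. A parallel class is a $t$-regular coclique of size $s$.

**Example 3.** The generalised quadrangle $H(3,q^2)$ has ovoids (see [PT84]). An ovoid is a $(q+1)$-regular coclique of size $q^3+1$ in the collinearity graph. This graph has smallest eigenvalue $-(q+1)$ and $\mu=q+1$, so it is neither a Latin square graph nor a Steiner graph.

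**2.1. The complement of a Neumaier graph**

**Lemma 1.** *Let $\Gamma\in NG(v,k,\lambda;m,s)$, and put $n=(v-s)/(s(s-1))$. Then:*

*(1) $k=(s-1)(1+nm)$ and $\lambda=s-2+nm(m-1)$;*

*(2) the complement $\Delta$ of $\Gamma$ is co-edge-regular, with valency $d=nt(s-1)$ and $\mu=nt(t-1)$.*

**Proof.** The complement of an edge-regular graph is co-edge-regular. Let $S$ be the regular clique. In each of $\Gamma$ and $\Delta$, count the edges leaving $S$, and the paths of length two that have both ends in $S$ and middle vertex outside $S$. $\square$

If $t=1$ then $\mu=0$, so $\Delta$ is a disjoint union of cliques and $\Gamma$ is complete multipartite. From now on $t\ge2$, and hence $\mu\ge1$.

Until the end of Section 5 we work in $\Delta$, with vertex set $V$ and $t$-regular coclique $S$. Put
$$a=\frac{\mu}{t},\qquad \theta=\frac{d-\mu}{t},\qquad \ell=1+\frac dt,\qquad \bar\lambda=\theta+\mu-t .$$
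Lemma 1 gives
$$\ell=\theta+a+1,\qquad v=s\ell,\qquad (t-1)d=(s-1)\mu,\qquad t(d-\theta)=s\mu. \tag{1}$$

**2.2. The deviation from strong regularity**

Let $A$ be the adjacency matrix of $\Delta$. We write $J$ and $\mathbf 1$ for an all-ones matrix and vector, and $\chi_U$ for the characteristic vector of a set $U$. For $x\sim y$, let $\lambda(x,y)$ be the number of common neighbours of $x$ and $y$. Define
$$M=(A-\theta I)(A+tI)-\mu J .$$

**Lemma 2.** *The following statements hold.*

*(1) $M(x,y)=\lambda(x,y)-\bar\lambda$ if $x\sim y$, and $M(x,y)=0$ otherwise.*

*(2) $AM=MA$, $M\mathbf 1=0$ and $M\chi_S=0$.*

**Proof.** For (1), expand the product and use $d=t\theta+\mu$. For (2), note that $A$ commutes with $J$ and that $(A+tI)\chi_S=t\mathbf 1$. The equations $(d-\theta)(d+t)=\mu v$ and $t(d-\theta)=s\mu$ follow from (1). $\square$

In particular $\bar\lambda$ is the mean of $\lambda(x,y)$ over the neighbours $y$ of any vertex $x$, so all entries of $M$ have absolute value at most $d$.

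For $x,y\notin S$ put
$$B_x=\Delta(x)\cap S,\qquad \Delta'(x)=\Delta(x)\setminus S,\qquad b(x,y)=|B_x\cap B_y|.$$
Since $M\chi_S=0$, we have
$$\sum_{i\in B_x}\lambda(x,i)=t\bar\lambda. \tag{2}$$

**Lemma 3.** *For every $x\notin S$,*
$$\sum_{y\in\Delta'(x)}(b(x,y)-1)=(t-1)(\mu-t),\qquad \sum_{y\in\Delta'(x)}|b(x,y)-1|\le 2t^2\mu .$$

**Proof.** By (2), the first sum is $t\bar\lambda-(d-t)=(t-1)(\mu-t)$. Its positive terms add up to at most $\sum_y\binom{b(x,y)}2\le\binom t2\mu$. The inequality follows. $\square$

For $i\in S$ and $x\notin S$, define
$$E_i=\sum_{y}M(y,i)^2,\qquad \varphi(x)=\sum_{y\in\Delta'(x)}M(x,y)\,(b(x,y)-1).$$

**Lemma 4.** *We have*
$$\varphi(x)=\sum_{i\in B_x}(AM)(x,i),\qquad E_i=\sum_{x\in\Delta(i)}(AM)(x,i).$$
*Consequently, $\sum_{i\in S}E_i=\sum_{x\notin S}\varphi(x)$.*

**Proof.** Since $AM=MA$, the first sum equals $\sum_{y\in\Delta'(x)}M(x,y)b(x,y)$. This is $\varphi(x)$, because $M(\mathbf 1-\chi_S)=0$. The second sum equals
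$$\sum_{y\sim i}M(y,i)\lambda(y,i)=\sum_{y\sim i}M(y,i)\big(M(y,i)+\bar\lambda\big)=E_i. \qquad\square$$

**2.3. Notation for estimates**

In Sections 3–5 we assume that $s\ge t^C$, where $C$ is a large absolute constant. We write $f=O^*(g)$ if $|f|\le t^{\gamma}g$ for an absolute constant $\gamma$ that does not depend on $C$. As $t\ge2$, this notation absorbs constant factors and fixed powers of $t$.

A quantity that is $O^*(s^{-1/4})$ is smaller than any given power of $1/t$ once $C$ is large enough. We use this a bounded number of times, and $C$ is chosen to suit all of these uses.

No upper bound on $\mu$ is assumed. Each of $d$, $\theta$ and $\ell$ lies between $\mu s/(2t^2)$ and $\mu s$, and $v=s\ell$.

## 3. The classification, and the lines of the complement

We can now state the main result.

**Theorem 1.** *There is an absolute constant $C$ with the following property. Let $\Gamma\in NG(v,k,\lambda;m,s)$, put $t=s-m$, and suppose that $s\ge t^C$. Then $\Gamma$ is one of the following strongly regular graphs:*

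*(1) a complete multipartite graph, where $t=1$;*

*(2) the complement of the Latin square graph of a net of order $s$ and degree $t$;*

*(3) the complement of the Steiner graph of a system $S(2,t,ts)$.*

The case $t=1$ was settled in Subsection 2.1. The proof for $t\ge2$ occupies this section and the next two. We begin by finding the cliques of $\Delta$ that will become the lines of the geometry.

**3.1. The neighbourhoods of the vertices of $S$**

First we show that every vertex of $S$ has an almost regular neighbourhood.

**Lemma 5.** *For every $i\in S$, we have $E_i=O^*(\mu^3s^{5/2})$.*

**Proof.** Lemma 3 gives $\varphi(x)=O^*(\mu^2s)$. Hence $\sum_jE_j=O^*(\mu^3s^3)$ by Lemma 4. The same lemma gives
$$E_i=\sum_{x\in\Delta(i)}\varphi(x)-\sum_{j\in S\setminus\{i\}}\ \sum_{x\in\Delta(i)\cap\Delta(j)}(AM)(x,j).$$
The first sum is $O^*(\mu^3s^2)$. By the Cauchy–Schwarz inequality, $|(AM)(x,j)|\le\sqrt{dE_j}$. So the double sum has absolute value at most
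$$\mu\sum_j\sqrt{dE_j}\le\mu\Big(ds\sum_jE_j\Big)^{1/2}=O^*(\mu^3s^{5/2}). \qquad\square$$

Put $\eta=1/(100t)$.

**Lemma 6.** *Each $i\in S$ lies in $t$ distinct maximal cliques whose sizes are within $3\eta\theta$ of $\theta$, and which together contain all but at most $2\eta\theta$ vertices of $\Delta(i)$.*

**Proof.** Call $x\in\Delta(i)$ *ordinary* if $|\lambda(x,i)-\theta|\le\eta\theta$. Every other vertex of $\Delta(i)$ has $|M(x,i)|\ge\eta\theta/2$. By Lemma 5 there are $O^*(\mu\sqrt s)$ such vertices, and so at most $\eta\theta$.

Let $\{x_1,\dots,x_r\}$ be a maximal coclique among the ordinary vertices. If there were $t+1$ pairwise non-adjacent ordinary vertices, their neighbourhoods in $\Delta(i)$ would give
$$d\ge(t+1)(1-\eta)\theta-(t+1)^2\mu .$$
If $r\le t-1$, maximality would give
$$d-\eta\theta\le(t-1)\big((1+\eta)\theta+1\big).$$
Both contradict $d=t\theta+\mu$. Thus $r=t$, and no coclique of ordinary vertices is larger.

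Let $C_j$ be the set of ordinary vertices that are equal or adjacent to $x_j$, and adjacent to no other $x_{j'}$. Two non-adjacent vertices of $C_j$ could replace $x_j$ and give a larger coclique. So $C_j$ is a clique, and
$$|C_j|\ge(1-2\eta)\theta-t\mu\ge(1-3\eta)\theta.$$

Extend $C_j\cup\{i\}$ to a maximal clique of $\Delta$. It contains $i$ and $x_j$, so its size is at most $\lambda(x_j,i)+2\le(1+3\eta)\theta$. These $t$ cliques are distinct, since the $x_j$ are pairwise non-adjacent.

A vertex of $\Delta(i)$ in none of these cliques is either not ordinary, or adjacent to two of the $x_j$. There are at most $\eta\theta+t^2\mu\le2\eta\theta$ such vertices. $\square$

Fix these cliques for each $i\in S$, and call them *lines*. Each line contains exactly one vertex of $S$, so there are $ts$ lines.

**Lemma 7.** *The following statements hold.*

*(1) A vertex outside a line has at most $\mu$ neighbours on it, and two distinct lines share at most $\mu$ vertices.*

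*(2) Every vertex lies on exactly $t$ lines.*

**Proof.** (1) A vertex $z$ outside a maximal clique $L$ has a non-neighbour $y\in L$. All neighbours of $z$ in $L$ are common neighbours of $z$ and $y$. For two lines $L$ and $L'$, apply this to a vertex $z\in L'\setminus L$.

(2) This holds on $S$ by construction. Let $x\notin S$ lie on $r$ lines. By (1), any $t+1$ lines through $x$ would cover at least $(t+1)(1-3\eta)\theta-(t+1)^2\mu>d+1$ vertices. So $r\le t$.

A common neighbour of $x$ and $i\in B_x$ lies on a line through both $i$ and $x$, or on another line through $i$, or on no line through $i$. Hence (2) gives
$$t\bar\lambda\le r(1+3\eta)\theta+t^2\mu+2t\eta\theta ,$$
which forces $r\ge t$. $\square$

**3.2. The sizes of the lines**

Let $N$ be the vertex–line incidence matrix. For $y\ne z$, let $c(y,z)$ be the number of lines through both $y$ and $z$. Define
$$X=A+tI-NN^{\mathsf T},\qquad \delta_L=|L|-\ell .$$
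By Lemma 7, $X(y,z)=1-c(y,z)$ if $y\sim z$, and $X(y,z)=0$ otherwise. Our eventual aim is to show that $X=0$.

For a vertex $z$, put
$$F_z=\{y\in\Delta(z): c(y,z)=0\},$$
$$\omega(z)=\sum_{y\ne z}c(y,z)\big(c(y,z)-1\big)=\sum_{\substack{L,L'\ni z\\ L\ne L'}}\big(|L\cap L'|-1\big).$$
Sums over pairs are always over ordered pairs. We have $\omega(z)\le t^2\mu$, and the negative entries in row $z$ of $X$ have total absolute value at most $\omega(z)/2$. Since $d+t=t\ell$ and $\sum_L|L|=tv=ts\ell$, we obtain
$$\sum_{L\ni z}\delta_L=-(X\mathbf 1)(z)=-|F_z|+O^*(\mu),\qquad\qquad \sum_L\delta_L=0. \tag{3}$$

**Lemma 8.** *The following statements hold.*

*(1) $\delta_L=O^*(\mu\sqrt s)$ for every line $L$.*

*(2) $\sum_y|X(y,z)|=O^*(\mu)$ for every vertex $z$.*

*(3) If $y\sim z$, then $M(y,z)=-\theta X(y,z)+O^*(\mu\sqrt s)$. If $L$ is the only line through $y$ and $z$, then $M(y,z)=\delta_L+O^*(\mu)$.*

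**Proof.** Let $y\sim z$. The $(y,z)$ entry of $A^2=A(NN^{\mathsf T}+X-tI)$, together with Lemma 7, gives
$$\lambda(y,z)=\sum_{L\ni y,z}|L|+|\Delta(y)\cap F_z|+O^*(\mu). \tag{4}$$

Sum (4) over $y\in\Delta(z)$. The left side gives $d\bar\lambda=t\ell^2+O^*(\mu^2s)$. The middle term on the right gives $\sum_{w\in F_z}\lambda(w,z)$. By (4) again, this is $\rho+O^*(\mu^2s)$ for some $\rho$ with $0\le\rho\le|F_z|^2$. Thus
$$t\ell^2=\sum_{L\ni z}(\ell+\delta_L)^2+\rho+O^*(\mu^2s).$$
By (3), this becomes
$$\sum_{L\ni z}\delta_L^2=2\ell|F_z|-\rho+O^*(\mu^2s).$$
Lemma 6 gives $|\delta_L|\le4\eta\theta$, so $|F_z|\le\ell$ by (3). Therefore
$$\ell|F_z|-O^*(\mu^2s)\ \le\ \sum_{L\ni z}\delta_L^2\ \le\ 2\ell|F_z|+O^*(\mu^2s). \tag{5}$$

Next we show that every line $L$ contains a vertex $x$ for which $F_x$ is small. Let $x\in L\setminus S$ and $y\in F_x$. Then one of the following holds:

- $y\in S$;
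- $y\notin S$ and $b(x,y)=0$;
- $y$ lies on a line that contains some $j\in B_x$ and does not contain $x$;
- $y\in F_j$ for some $j\in S$.

By Lemmas 3 and 7, the first three cases account for $O^*(\mu)$ vertices $y$ for each $x$. In the last case $y\notin L$, so a given $y$ occurs for at most $\mu$ vertices $x\in L$. Summing (3) over $S$ gives $\sum_{j\in S}|F_j|=O^*(\mu s)$. Hence
$$\sum_{x\in L\setminus S}|F_x|=O^*(\mu^2s),$$
and some $x\in L$ has $|F_x|=O^*(\mu)$.

The upper bound in (5), applied at $x$, proves (1). The lower bound then gives $|F_z|=O^*(\mu)$ for every $z$, which proves (2). Finally, (3) follows from (4), because $\ell$ and $\bar\lambda$ are both $\theta+O^*(\mu)$. $\square$

## 4. Bounding the number of vertices

In this section we show that $\mu\le5t^2$. By Lemma 1, this bounds $v$ in terms of $s$.

**4.1. A typical line is almost regular**

For a vertex $z$ and a line $L$, put
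$$h(z,L)=\begin{cases}|\Delta(z)\cap L|-a&\text{if } z\notin L,\\ 0&\text{if } z\in L.\end{cases}$$
Then $|h(z,L)|\le\mu$. We write $h_z$ for row $z$ of this matrix, and $h^L$ for column $L$.

The sum of $|\Delta(z)\cap L|$ over all lines is $td$, and $t(s-1)$ lines miss $z$. Using (1) and Lemma 8, we find
$$\sum_Lh(z,L)=-\sum_{L\ni z}\delta_L=O^*(\mu). \tag{6}$$

Let $G=N^{\mathsf T}N$. Let $W$ be obtained from $G$ by replacing its diagonal with zeroes, so that $W(L,L')=|L\cap L'|$ for $L\ne L'$.

The trivial bound on $\|h_z\|^2$ is $O^*(\mu^2s)$. We improve it on average, both over all vertices and over the much smaller set $S$.

**Lemma 9.** *Let $U=V$ or $U=S$. Then the mean of $\|h_z\|^2$ over $z\in U$ is $O^*(\mu^2\sqrt s)$.*

**Proof.** Let $\mathbb E$ denote the mean over independent uniformly chosen $z,y\in U$. Put $w_z=Nh_z$, so that $w_z(y)=\sum_{L\ni y}h(z,L)$.

*Step 1: $w_z$ is small.* We have $w_z(z)=0$. If $y$ and $z$ are distinct and non-adjacent, then the $(z,y)$ entry of $A^2=A(NN^{\mathsf T}+X-tI)$ is $\mu=ta$. This gives
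$$w_z(y)=-(AX)(z,y).$$
By Lemma 8, for every $z$,
$$\|w_z\|_\infty=O^*(\mu),\qquad \|w_z\|_1=O^*(\mu^2s),\qquad \|w_z\|^2=O^*(\mu^3s). \tag{7}$$

We claim that $\mathbb E|w_z(y)|=O^*(\mu/s)$. For $U=V$ this follows from (7). For $U=S$ it holds because each $y\in S$ satisfies
$$\sum_{z\in S}|(AX)(z,y)|\le t\sum_u|X(u,y)|=O^*(\mu).$$

*Step 2: the vectors $h_z$ are almost orthogonal.* Let $n_y$ be row $y$ of $N$, viewed as a column vector. From $NN^{\mathsf T}N=(A+tI-X)N$ we obtain
$$h_y=(G-\theta I)n_y-a\mathbf 1+\varepsilon_y,$$
where $\varepsilon_y(L)=(XN)(y,L)$ if $y\notin L$, and $\varepsilon_y(L)=(XN)(y,L)-\delta_L-t$ if $y\in L$. Lemma 8 gives $\|\varepsilon_y\|_1=O^*(\mu\sqrt s)$. With (6), it follows that
$$\langle h_z,h_y\rangle=g(z,y)+O^*(\mu^2\sqrt s),\qquad\text{where } g(z,y)=(NN^{\mathsf T}w_z)(y)-\theta w_z(y).$$

By (7), $g(z,y)=O^*(\mu^2s)$ for all $z$ and $y$. For both choices of $U$, each line contains a proportion $O^*(1/s)$ of $U$. So the mean of $|(NN^{\mathsf T}w_z)(y)|$ over $y\in U$ is $O^*(\|w_z\|_1/s)=O^*(\mu^2)$. Together with Step 1, this gives $\mathbb E|g|=O^*(\mu^2)$. Hence $\mathbb E\,g^2=O^*(\mu^4s)$, and
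$$\mathbb E\,\langle h_z,h_y\rangle^2=O^*(\mu^4s). \tag{8}$$

*Step 3: conclusion.* We have
$$\|w_z\|^2=h_z^{\mathsf T}Gh_z\ge\tfrac{\theta}{2}\|h_z\|^2+h_z^{\mathsf T}Wh_z .$$
Let $K=\mathbb E\,h_zh_z^{\mathsf T}$. Its squared Frobenius norm $\|K\|_F^2$ is the left side of (8), and $\|W\|_F\le ts\mu$ by Lemma 7. Therefore
$$\tfrac\theta2\,\mathbb E\|h_z\|^2\le\mathbb E\|w_z\|^2+\|W\|_F\|K\|_F=O^*(\mu^3s^{3/2}). \qquad\square$$

**4.2. Two counts**

The first count uses the case $U=S$ of Lemma 9 to show that the sizes of the lines vary little.

**Lemma 10.** *We have $\sum_L\delta_L^2=O^*(\mu^2s^{3/2})$.*

**Proof.** Let $\sum'$ denote summation over pairs of adjacent vertices $x,y\notin S$, and abbreviate $b(x,y)$ and $c(x,y)$ to $b$ and $c$. By Lemmas 3, 4 and 8,
$$\sum_{i\in S}E_i=\theta\,{\sum}'(c-1)(b-1)+O^*(\mu^3s^{5/2}). \tag{9}$$

We evaluate the sum on the right exactly. Two vertices of $L\setminus S$ are both adjacent to the vertex of $L\cap S$. So $b-1$ counts their common neighbours in $S\setminus L$, and
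$${\sum}'c\,(b-1)=\sum_L\ \sum_{z\in S\setminus L}\big(a+h(z,L)\big)\big(a+h(z,L)-1\big).$$
By (6) and (3), the terms linear in $h$ add up to zero. By (1) and Lemma 3, the constant terms add up to
$$ts(s-1)a(a-1)=(v-s)(t-1)(\mu-t)={\sum}'(b-1).$$
Hence
$${\sum}'(c-1)(b-1)=\sum_{z\in S}\|h_z\|^2 .$$
Lemma 9 and (9) now give $\sum_iE_i=O^*(\mu^3s^{5/2})$.

Let $L$ be a line, with $L\cap S=\{i\}$. At least $|L|-1-t\mu\ge\theta/2$ vertices $x\in L$ have $c(x,i)=1$. Each of them satisfies $\delta_L^2\le2M(x,i)^2+O^*(\mu^2)$ by Lemma 8. Different lines give different pairs $(x,i)$, so
$$\frac\theta2\sum_L\delta_L^2\le2\sum_iE_i+O^*(\mu^3s^2)=O^*(\mu^3s^{5/2}). \qquad\square$$

The second count uses the case $U=V$ to show that most rows of $X$ are small.

**Lemma 11.** *Let*
$$f(u)=u(u-1)(u-2-\bar\lambda)+(2a-1)u(d+1-u)-a^2(v-u).$$
*Then $f(\ell)=0$, and*
$$-\sum_{y,z}M(y,z)X(y,z)=\sum_z\|h_z\|^2+\sum_Lf(|L|). \tag{10}$$
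*Moreover, $\sum_z\omega(z)=O^*(\mu^2s^{3/2})$.*

**Proof.** By (1),
$$\ell-2-\bar\lambda=-(t-1)(a-1),\qquad d+1-\ell=(t-1)(\ell-1),\qquad a(v-\ell)=(t-1)\ell(\ell-1).$$
Substituting these gives $f(\ell)=0$.

Let $L$ be a line of size $u$, and put $\nu_z=|\Delta(z)\cap L|$. Counting common neighbours of pairs of vertices of $L$ gives
$$\chi_L^{\mathsf T}M\chi_L=u(u-1)(u-2-\bar\lambda)+\sum_{z\notin L}\nu_z(\nu_z-1).$$
Now $\nu_z(\nu_z-1)=h(z,L)^2+(2a-1)\nu_z-a^2$, and $\sum_{z\notin L}\nu_z=u(d+1-u)$. So
$$\chi_L^{\mathsf T}M\chi_L=\|h^L\|^2+f(u).$$
By Lemma 2, $\operatorname{tr}\big(M(A+tI)\big)=0$. Since $A+tI=NN^{\mathsf T}+X$, this proves (10).

By Lemma 8, the left side of (10) is $\theta\|X\|_F^2+O^*(\mu^3s^{5/2})$. On the right side, the first sum is $O^*(\mu^3s^{5/2})$ by Lemma 9. Also
$$f(|L|)=f'(\ell)\,\delta_L+O^*(\mu s\,\delta_L^2),$$
so the second sum is $O^*(\mu^3s^{5/2})$ by (3) and Lemma 10. Hence $\|X\|_F^2=O^*(\mu^2s^{3/2})$.

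Finally, $c(c-1)\le2(c-1)^2$ for $c\ge2$, so $\sum_z\omega(z)\le2\|X\|_F^2$. $\square$

**Lemma 12.** *We have $\mu\le5t^2$.*

**Proof.** Counting through the vertices gives
$$\sum_{L\ne L'}|L\cap L'|=vt(t-1),\qquad \sum_{L\ne L'}|L\cap L'|^2=vt(t-1)+\sum_z\omega(z).$$
There are fewer than $(ts)^2$ pairs of lines. By the Cauchy–Schwarz inequality and (1), the second sum is at least
$$\frac{v^2(t-1)^2}{s^2}=\frac{v(t-1)^2\ell}{s}\ge v\mu\,\frac{(t-1)(s-1)}{ts}\ge\frac{v\mu}4 .$$
Lemma 11 now gives $\mu/4\le t^2+O^*(\mu/\sqrt s)$, and the result follows. $\square$

## 5. The lines form a partial geometry

From now on $\mu=O^*(1)$, so we omit $\mu$ from all estimates. So far the lines behave well only on average, and it remains to remove the exceptions.

**5.1. Two lines meet at most once**

Put $\beta=a/t$ and $\xi(L,L')=\chi_L^{\mathsf T}X\chi_{L'}$. Let $q_L$ be column $L$ of $W-\beta J$. The entries of $q_L$ are $O^*(1)$.

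The definition of $h$ and the equation $\ell=\theta+a+1$ give
$$A\chi_L=(\theta+\delta_L)\chi_L+a\mathbf 1+h^L. \tag{11}$$
On the other hand, $NN^{\mathsf T}\chi_L=Nq_L+a\mathbf 1+|L|\chi_L$. Substituting $A=NN^{\mathsf T}+X-tI$ in (11), we obtain
$$h^L=Nq_L+X\chi_L+(a+1-t)\chi_L. \tag{12}$$

We will estimate $\langle\chi_{L'},h^L\rangle$ in two ways, first from (11) and then from (12).

**Lemma 13.** *For all distinct lines $L$ and $L'$,*
$$\langle\chi_{L'},h^L\rangle=-\xi(L,L')+O^*(s^{3/4}).$$

**Proof.** By Lemma 7, there are $O^*(s)$ edges with one end in $L$ and the other in $L'$. So Lemma 8 gives
$$\chi_{L'}^{\mathsf T}M\chi_L=-\theta\,\xi(L,L')+O^*(s^{3/2}).$$

By the definition of $M$ and (11), the same quantity equals
$$\big\langle(A+tI)\chi_{L'},\ a\mathbf 1+\delta_L\chi_L+h^L\big\rangle-\mu|L||L'| .$$
The term with $a\mathbf 1$ is $\mu\ell|L'|$, which cancels the last term up to $O^*(s^{3/2})$. The term with $\delta_L\chi_L$ is $O^*(s^{3/2})$. To expand the term with $h^L$, apply (11) to $L'$. Note that (11) and (1) also give
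$$\langle\mathbf 1,h^L\rangle=(d-\theta-|L|)\,\delta_L=O^*(s^{3/2}).$$
We find that
$$\chi_{L'}^{\mathsf T}M\chi_L=\theta\langle\chi_{L'},h^L\rangle+\langle h^{L'},h^L\rangle+O^*(s^{3/2}).$$
Comparing the two expressions gives
$$\langle\chi_{L'},h^L\rangle=-\xi(L,L')-\theta^{-1}\langle h^{L'},h^L\rangle+O^*(\sqrt s). \tag{13}$$

It is now enough to show that $\|h^L\|^2=O^*(s^{7/4})$ for every line $L$. Since $h^L$ vanishes on $L$, equation (12) gives
$$\|h^L\|^2=\sum_{L'\ne L}q_L(L')\,\langle\chi_{L'},h^L\rangle+O^*(s).$$
Insert (13), and use the trivial bound $\|h^L\|=O^*(s)$. This gives
$$\|h^L\|^2=O^*\Big(\sum_{L'}|\xi(L,L')|+\sum_{L'}\|h^{L'}\|+s^{3/2}\Big).$$
The first sum is $O^*(s)$ by Lemma 8. Lemma 9 gives $\sum_{L'}\|h^{L'}\|^2=O^*(s^{5/2})$, so the second sum is $O^*(s^{7/4})$ by the Cauchy–Schwarz inequality. $\square$

**Lemma 14.** *Two distinct lines share at most one vertex.*

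**Proof.** We compute the inner products of the vectors $q_L$. Row $L$ of $W$ has sum $(t-1)|L|$, so (1) gives
$$\langle\mathbf 1,q_L\rangle=(t-1)\delta_L+t-1-a=O^*(\sqrt s).$$
With $\Omega_L=\sum_{L'}W(L,L')\big(W(L,L')-1\big)$, it follows that
$$\|q_L\|^2=\Omega_L+(t-1)(1-\beta)\theta+O^*(\sqrt s). \tag{14}$$

For $L\ne L'$, take the inner product of (12) with $\chi_{L'}$. This gives
$$\langle\chi_{L'},h^L\rangle=\langle q_{L'},q_L\rangle+\theta\big(|L\cap L'|-\beta\big)+\xi(L,L')+O^*(\sqrt s).$$
Hence, by Lemma 13,
$$\langle q_L,q_{L'}\rangle=-\theta\big(|L\cap L'|-\beta\big)-2\xi(L,L')+O^*(s^{3/4}). \tag{15}$$

Let $z$ be any vertex. Expand the inequality $\|\sum_{L\ni z}q_L\|^2\ge0$ using (14) and (15). The terms $t(t-1)(1-\beta)\theta$ cancel, leaving
$$\theta\,\omega(z)\le\sum_{L\ni z}\Omega_L-2\sum_{\substack{L,L'\ni z\\L\ne L'}}\xi(L,L')+O^*(s^{3/4}).$$

Put $\sigma_L=\sum_{y\in L}\omega(y)$. The second formula for $\omega$ shows that $\Omega_L\le\sigma_L/2$. The bound on the negative entries of $X$ shows that $-2\xi(L,L')\le\min(\sigma_L,\sigma_{L'})$. So, for each line $L$ through $z$,
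$$\theta\,\omega(z)\le\frac{\sigma_L}{2}+2t\sum_{\substack{L'\ni z\\L'\ne L}}\sigma_{L'}+O^*(s^{3/4}). \tag{16}$$

Sum (16) over $z\in L$. Each other line occurs at most $\mu$ times, and $\sum_{L'}\sigma_{L'}=t\sum_y\omega(y)=O^*(s^{3/2})$ by Lemma 11. Thus
$$\theta\sigma_L\le\tfrac12|L|\,\sigma_L+O^*(s^{7/4}).$$
Since $|L|\le(1+3\eta)\theta$, we obtain $\sigma_L=O^*(s^{3/4})$ for every line $L$.

Returning to (16), we get $\omega(z)=O^*(s^{-1/4})$. As $\omega(z)$ is a non-negative integer, it is zero for every $z$. $\square$

**5.2. Identifying the geometry**

**Lemma 15.** *We have $X=0$, every line has size $\ell$, and every vertex outside a line has exactly $a$ neighbours on it.*

**Proof.** By Lemma 14, $X$ has no negative entries. But (3) gives
$$\mathbf 1^{\mathsf T}X\mathbf 1=-\sum_L|L|\,\delta_L=-\sum_L\delta_L^2\le0 .$$
So $X=0$ and every $\delta_L$ is zero. Equation (10) now reads $0=\sum_z\|h_z\|^2$. $\square$

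Thus $\Delta$ is the collinearity graph of a partial geometry. It is strongly regular, since adjacent vertices have $\ell-2+(t-1)(a-1)$ common neighbours. It remains to find $a$.

**Proof of Theorem 1.** Let $Q=W-\beta J+(a+1-t)I$. By (12) and Lemma 15, $NQ=0$. Hence $GQ=0$, and also $JQ=0$ because all lines have the same size. Since
$$G=Q+\beta J+(\theta+t)I,$$
we get $Q^2=-(\theta+t)Q$. Therefore
$$\operatorname{rank}Q=-\frac{\operatorname{tr}Q}{\theta+t}=O^*(1).$$

The off-diagonal entries of $Q+\beta J$ are $0$ or $1$, and its diagonal entries are $a+1-t$. So the entrywise product of $Q+\beta J$ and $Q+(\beta-1)J$ is
$$(a+1-t)(a-t)\,I .$$
This product has rank at most $(\operatorname{rank}Q+1)^2$, which is less than its order $ts$. Hence $a=t-1$ or $a=t$.

If $a=t-1$, then $\ell=s$ by (1). Each vertex outside a line $L$ lies on exactly one line disjoint from $L$. So the lines fall into $t$ parallel classes and form a net of order $s$.

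If $a=t$, then any two lines meet exactly once. Taking the $ts$ lines as points and the vertices as blocks, we obtain a Steiner system $S(2,t,ts)$ whose Steiner graph is $\Delta$. $\square$

## 6. The parameter tuples

We now answer Question B. For given $m$ and $s$, Lemma 1 describes the possible tuples by the single number $n$. Every positive multiple $n$ of $3$ gives a tuple that satisfies the counting conditions and the usual divisibility conditions $2\mid vk$, $2\mid k\lambda$ and $6\mid vk\lambda$. So infinitely many tuples are feasible. The next theorem shows that at most two of them occur.

**Theorem 2.** *Fix $t\ge2$, let $s$ be sufficiently large, and put $m=s-t$. Then $NG(v,k,\lambda;m,s)$ is non-empty if and only if one of the following holds:*

*(1) $(v,k,\lambda)=\big(s^2,\ (s-1)(m+1),\ s-2+m(m-1)\big)$;*

*(2) $t-1$ divides $s-1$, and*
$$(v,k,\lambda)=\left(\frac{s(ts-1)}{t-1},\ \ (s-1)\Big(1+\frac{mt}{t-1}\Big),\ \ s-2+\frac{m(m-1)t}{t-1}\right).$$

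*In both cases, every graph in $NG(v,k,\lambda;m,s)$ is strongly regular.*

**Proof.** By Lemma 1, $a=n(t-1)$. So cases (2) and (3) of Theorem 1 give $n=1$ and $n=t/(t-1)$, which are the two tuples above. In a system $S(2,t,ts)$ each point lies in $(ts-1)/(t-1)$ blocks, so $t-1$ divides $s-1$.

Conversely, nets of degree $t+1$ exist for all sufficiently large orders [CES60]. Delete one parallel class from such a net of order $s$. A deleted line is then a coclique as in Example 1.

Also, a resolvable system $S(2,t,w)$ exists for all sufficiently large $w\equiv t\pmod{t(t-1)}$ [RW73]. If $t-1$ divides $s-1$, we may take $w=ts$ and use Example 2. $\square$

Theorem 1 also gives a necessary condition on all strictly Neumaier graphs.

**Corollary 1.** *A strictly Neumaier graph in $NG(v,k,\lambda;m,s)$ has $s-m>s^{1/C}$, and its second largest eigenvalue exceeds $s^{1/C}-1$.*

**Proof.** The first claim is Theorem 1. The regular clique and the remaining vertices form an equitable partition, whose quotient matrix has eigenvalues $k$ and $s-m-1$. $\square$

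## 7. Concluding remarks

The constant $C$ given by the proof is effective, but we have not tried to optimise it. Example 3 has $s=q^3+1$ and $t=q+1$, so the classification in Theorem 1 is false for every $C<3$. We do not know whether it holds for $s\ge C't^3$, with $C'$ an absolute constant. It would also be interesting to find the least exponent that forces strong regularity alone.

The bound on the number of vertices in Section 4 cannot be deduced from the limiting densities alone. For fixed $m\ge2$ and $s$, Lemma 1 shows that $k/v\to m/s$ and $\lambda/k\to(m-1)/(s-1)$ as $v$ grows. The direct product
$$K_{m+1}\times K_{m+2}\times\dots\times K_s$$
is edge-regular and has exactly these two ratios. So do the arbitrarily large graphs obtained by replacing each of its vertices with a coclique of a fixed size.

Finally, a strongly regular Neumaier graph has two non-principal eigenvalues, $s-m-1$ and $-k/(s-1)$. Theorem 1 deals with the case where the first of these numbers is small, and our argument says nothing about the second. In particular, we leave open whether there are infinitely many strictly Neumaier graphs with smallest eigenvalue bounded from below.
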